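# Poincaré's polyhedron theorem in every dimension, without simplicity or completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the conditions on faces of codimension 1 and 2 suffice for Poincaré's polyhedron theorem in a Riemannian manifold of any dimension, provided that the boundary of the polyhedron has finite mass. The polyhedron need not be compact, embedded, or a cell complex. For compact smooth polyhedra, this extends the theorem of Anan′in, Grossi, and da Silva from dimension $\le4$ to all dimensions and removes its hypothesis on stabilizers. For cusped polyhedra in real or complex hyperbolic space of real dimension $\ge4$, it produces a lattice with no condition at the cusps.

## 1. Introduction

**1.1.** Poincaré's polyhedron theorem (PPT) starts from a polyhedron $P$ in a space $M$ and isometries pairing its faces. It gives conditions under which these isometries generate a discrete group $G$ with fundamental domain $P$. Two conditions are unavoidable: the pairings must send interior into exterior, and the copies of $P$ must close up with total angle $2\pi$ around each face of codimension 2. The question is what else has to be assumed.

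In constant curvature, compact polyhedra with totally geodesic faces need nothing more [Ale], [EPe]; see [Thu2] for a parallel statement on cone manifolds. Noncompact polyhedra are subjected to a completeness condition, usually expressed by horoballs at the cusps [Mas], [EPe]. The versions used in complex hyperbolic geometry, [Mos, §6] and [DPP, §3.2], deal with embedded cell complexes, and the latter has a horoball condition too.

For a general Riemannian manifold, Anan′in and Grossi treated polyhedra with no faces of codimension $>2$ and conjectured that the two conditions suffice for compact polyhedra [AGr, 4.3]. The result closest to ours is [AGS, Theorems 4.1 and 4.3], on compact smooth polyhedra in dimensions 3 and 4. It has two further hypotheses: $P$ is connected near codimension 3, and the stabilizer of each codimension 3 face acts on that face as a finite group. Because of the second one, the authors did not expect a verifiable PPT in dimension $\ge5$. Both papers also name as a drawback the need to check simplicity, i.e., that $P$ is embedded.

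**1.2.** We allow $P$ to be an abstract space mapped to an $n$-manifold $M$. We require local models only outside a closed set $\Sigma$ of zero $(n-2)$-dimensional Hausdorff measure, which replaces the faces of codimension $\ge3$. Its structure plays no role. The *mass* of $P$ is the area of its facets, plus the integral of their curvature, plus the volume of its codimension 2 faces.

Theorem 4.1 says that, if the mass is finite, the two conditions make the formally glued copies of $P$ into a covering space of $M$ with a null set removed. There are three consequences.

- If $M$ is simply connected and the interior of $P$ is connected, then $G$ is discrete, has the expected presentation, and has $P$ as a fundamental domain. Embeddedness of the interior is a conclusion (Theorem 4.4).
- In real or complex hyperbolic space of real dimension $\ge4$, a cusped polyhedron satisfying the two conditions yields a lattice, whether or not the horoball condition holds (Corollary 4.5). This is false in dimension 3.
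- The theorems of [AGS] hold in every dimension without the hypothesis on stabilizers. When $M$ is simply connected, connectedness near codimension 3 can be replaced by connectedness of the interior (Theorem 4.7). So the conjecture of [AGr], read with smooth faces, is true for polyhedra with connected interior.

**1.3.** We use no induction on links. Instead, we take a random geodesic 2-disc and try to lift it to the glued space, sweeping it by concentric circles. The set of copies of $P$ met by a circle can change only when the circle hits a codimension 2 face or touches a facet. The expected number of such events is bounded by a multiple of the mass. Hence almost every disc lifts, and this leaves no room for branching.

The count is of Crofton type. It resembles the classical proof that almost all billiard trajectories are defined for all time [CFS, Chapter 6]. The completion in section 2 is a simple case of Fox's construction [Fox]. The groupoid formalism is taken from [AGS], and the semialgebraic estimate in Lemma 3.9 is standard in tame geometry [YCo]. For convex real hyperbolic polyhedra, Corollary 4.5 could presumably also be derived from Fried's classification of closed similarity manifolds [Fri] (see [Alx] for the other rank one geometries). We do not use that classification.

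**1.4.** Examples 3.10 show that none of the three terms of the mass can be omitted and that the condition on $\Sigma$ is sharp. They also show that the copies of a noncompact $P$ may really miss a null set. We do not know whether finiteness of the mass can be dropped for compact polyhedra with finitely many facets whose curvature blows up along $\Sigma$.

## 2. Thin sets and coverings

Manifolds are Hausdorff and second countable. Throughout, $M$ is a Riemannian manifold whose components $M_i$ have dimension $n\ge2$. It need not be connected, oriented, or complete. We write $\mathcal H^k$ for Hausdorff measure, and *null* means of measure zero in the ambient manifold. A covering may be empty over some components.

**2.1. Thin sets.** A closed subset $N$ of a manifold is *thin* if $O\setminus N$ is nonempty and connected for every nonempty connected open set $O$.

It suffices to check this for the members $Q$ of a base of connected open sets. Indeed, a splitting of $O\setminus N$ into two open parts would split $O$, according to which part contains $Q\setminus N$ for a basic $Q\subset O$ around a given point. So thinness is a local property. Closed subsets and finite unions of thin sets are thin. A closed set with $\mathcal H^{n-1}(N)=0$ is thin, since almost every segment in a chart misses it.

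**2.2. Lemma.** *Let $N$ be a closed subset of an open ball in $\mathbb R^n$ centred at $0$. If almost every $2$-dimensional linear subspace misses $N$, then $N$ is thin and null.*

**Proof.** Almost every pair of vectors spans a plane missing $N$. Hence $N$ is null. Let $Q$ be a Euclidean ball inside the given one. Any two points of the open set $Q\setminus N$ can be moved slightly so as to form such a pair. The segment joining them then lies in $Q\setminus N$. ∎

**2.3. Proposition.** *Let $\varphi:X\to M$ be a local homeomorphism of manifolds. Suppose that every point of $M$ has an open neighbourhood $U$ with the following property: for $x$ in a dense subset of $\varphi^{-1}U$, there is a continuous section $\sigma_x:U\setminus N_x\to X$ passing through $x$, where $N_x$ is thin and null in $U$.*

*Then $\varphi$ extends canonically to a covering $\widehat\varphi:\widehat X\to M$, where $X$ is open in $\widehat X$ and $\widehat X\setminus X$ is thin and null.*

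**Proof.** The property passes to open subsets of $U$, so we may take $U$ connected. Call the points of the dense subset *good*. Two sections $\sigma_x,\sigma_{x'}$ have a connected common domain, so they agree either everywhere on it or nowhere. Agreement is an equivalence relation on good points, because any three domains intersect.

Let $W\subset\varphi^{-1}U$ be a connected open set on which $\varphi$ is injective. For good $x\in W$, the section $\sigma_x$ equals $(\varphi|_W)^{-1}$ on the connected set $\varphi W\setminus N_x$. Thus all good points of $W$ are equivalent. Hence so are all good points of a component $Y$ of $\varphi^{-1}U$.

Suppose that $y,y'\in Y$ have the same image. Choose neighbourhoods $W,W'$ of them as above, with $\varphi W=\varphi W'$, and good points $x\in W$, $x'\in W'$. The inverses of $\varphi|_W$ and $\varphi|_{W'}$ agree on $\varphi W\setminus(N_x\cup N_{x'})\ne\varnothing$, hence everywhere. So $y=y'$. Moreover, $\varphi Y\supset U\setminus N_x$, since the image of $\sigma_x$ is connected.

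Call a nonempty connected open set $U$ *small* if $\varphi$ maps each component of $\varphi^{-1}U$ injectively onto the complement of a thin null subset of $U$. We have shown that small sets form a base. For small $U'\subset U$, each component of $\varphi^{-1}U$ meets $\varphi^{-1}U'$ in a nonempty connected set. So $\pi_0(\varphi^{-1}U')\to\pi_0(\varphi^{-1}U)$ is bijective. Along these bijections, the spaces $U\times\pi_0(\varphi^{-1}U)$ glue into a covering $\widehat X\to M$. The map sending $x$ to the pair formed by $\varphi x$ and the component of $x$ is the required open embedding. ∎

Since the construction involves no choices, isometries of $M$ lifted to $X$ extend to $\widehat X$.

## 3. Polyhedra of finite mass

**3.1. Polyhedra.** Let $e\subset M$ be a smooth submanifold of codimension 2. Near a point of $e$, take normal polar coordinates $(a,t,\theta)$, where $a\in e$ is the foot point and $t$ is the distance to $e$. A *sheet* is a set $\{\theta=\theta_0(a,t)\}$, with $\theta_0$ continuous for $t\ge0$ and smooth for $t>0$. A *wedge* with *edge* $e$ is the region $\{\theta_0\le\theta\le\theta_1\}$ between two sheets, its *sides*, where $0<\theta_1-\theta_0<2\pi$ for $t>0$. Its *angle* at $a$ is $\theta_1(a,0)-\theta_0(a,0)\in[0,2\pi]$.

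A *polyhedron over $M$* is a locally compact second countable Hausdorff space $P$ with a proper continuous map $\iota:P\to M$ and a decomposition
$$P=\mathring P\sqcup S\sqcup E\sqcup\Sigma$$
subject to the following requirements.

- The set $\Sigma$ is closed and nowhere dense, and $\mathcal H^{n-2}(\iota\Sigma)=0$.
- At each point of $P':=P\setminus\Sigma$, the map $\iota$ is a local homeomorphism onto an open subset of $M$, onto a closed side of a smooth hypersurface, or onto a wedge. In these models, $\mathring P$ corresponds to the interior, $E$ to the edge, and $S$ to the rest of the boundary.

**3.2. Face-pairing.** A *flag* is a point of $E$ together with one side of the wedge at that point. Let $\kappa$ exchange the two flags at each point. Cutting $S\cup E$ along $E$ gives a manifold with boundary $\widehat S$, consisting of $S$ and the flags.

A *face-pairing* consists of:

- a partition of $\widehat S$ into nonempty open sets $s$, called *facets*, each lying over one component of $M$;
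- an involutive homeomorphism $\tau$ of $\widehat S$ that takes flags to flags and each facet $s$ onto a facet $\overline s$ (possibly $\overline s=s$);
- isometries $I_s$ between components of $M$ such that $I_{\overline s}=I_s^{-1}$ and $\iota\tau=I_s\iota$ on $s$.

Given a flag $f_0$, put $f_j:=\kappa\tau f_{j-1}$, and let $s_j$ be the facet containing $f_{j-1}$. We call $P$ a *Poincaré polyhedron* if two conditions hold.

(1) *Interior into exterior.* For $y\in s\cap S$, the isometry $I_s$ takes the inward normal at $y$ to the outward normal at $\tau y$.

(2) *Cycle condition.* For every flag $f_0$, there is $k\ge1$ such that $f_k=f_0$, $I_{s_k}\cdots I_{s_1}=1$, and the angles of $P$ at $f_0,\dots,f_{k-1}$ add up to $2\pi$.

**3.3. The glued space.** Let $P$ be a Poincaré polyhedron. Consider a countable groupoid $\Gamma$ whose objects are the $M_i$ and whose arrows act on them by isometries. It is *admissible* if it has distinguished arrows $\gamma_s$, acting as $I_s$, such that
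$$\gamma_{\overline s}=\gamma_s^{-1},\qquad\gamma_{s_k}\cdots\gamma_{s_1}=1\quad\text{for every cycle in 3.2 (2)}.$$
One example is the groupoid $G$ of isometries generated by the $I_s$. Another is the abstract groupoid presented by these generators and relations. For connected $M$, both are groups.

Let $\Gamma*P'$ be the space of pairs $(g,x)\in\Gamma\times P'$ with $\iota x$ in the domain of $g$, where $\Gamma$ is discrete. Identify $(g,x)$ with $(g\gamma_s^{-1},\tau x)$ for $x\in s$, reading flags as their underlying points. Denote the quotient by $X$ and the class of $(g,x)$ by $[g,x]$. Put $\varphi[g,x]:=g\iota x$. The groupoid acts on $X$ by $h[g,x]:=[hg,x]$, and $\varphi$ is equivariant.

The *tile* $g[P']$ is the set of all $[g,x]$ with a given $g$. The *open tile* $g[\mathring P]$ is defined similarly. Open tiles with different labels $g$ are disjoint.

**3.4. Lemma.** *The space $X$ is a manifold and $\varphi$ is a local homeomorphism. The tiles are closed and form a locally finite family. For $y\in s\cap S$, a neighbourhood of $[g,y]$ is divided by a smooth hypersurface into two halves, which lie in $g[\mathring P]$ and $g\gamma_s^{-1}[\mathring P]$.*

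**Proof.** Points of $\mathring P$ are not identified with anything. For $y\in s\cap S$, the class of $(g,y)$ consists of this pair and $(g\gamma_s^{-1},\tau y)$. By 3.2 (1), the two corresponding half-balls fill a neighbourhood of $g\iota y$.

Let $f_0$ be a flag at $x_0\in E$. Let $x_j$ be the point of $f_j$, and put $h_j:=\gamma_{s_j}\cdots\gamma_{s_1}$. Since $h_k=1$, the class of $(g,x_0)$ consists of the pairs $(gh_j^{-1},x_j)$, $0\le j<k$. Their images in $M$ are $k$ wedges with a common edge. Consecutive wedges share a sheet and, by 3.2 (1), lie on opposite sides of it. With a suitable direction of $\theta$, they therefore have the form $\{\theta_j\le\theta\le\theta_{j+1}\}$, where $\theta_0<\dots<\theta_k$ for $t>0$.

The first and last sheets coincide, so $\theta_k-\theta_0$ is a constant multiple of $2\pi$. At $t=0$, it is the total angle, which equals $2\pi$. Thus the wedges are distinct and fill a neighbourhood of $g\iota x_0$. They overlap only in the common sheets and the edge, exactly as the identifications prescribe.

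In every case, the class is finite. It has arbitrarily small saturated open neighbourhoods whose quotients are mapped by $\varphi$ homeomorphically onto open subsets of $M$. Such a neighbourhood involves only the labels occurring in the class. Distinct classes have disjoint neighbourhoods of this kind, so $X$ is Hausdorff. All assertions follow. ∎

The proof also shows that the total angle of a cycle with trivial isometry is locally constant. So it is enough to check it at one point of each component of $E$.

**3.5. Mass.** Let $\mathrm{II}$ denote the second fundamental form of $S$, which is immersed in $M$ by $\iota$. The *mass* of $P$ is
$$m(P):=\operatorname{vol}_{n-1}S+\int_S|\mathrm{II}|+\operatorname{vol}_{n-2}E.$$
The mass of a Borel subset of $P$ is defined by restricting the integrals.

Let $VM$ be the manifold of triples $(z,u,w)$ with $u,w\in\mathrm T_zM$ orthonormal. It has dimension $3n-3$. We give it the metric induced by the Sasaki metric of $\mathrm TM\oplus\mathrm TM$, so isometries of $M$ act on it isometrically.

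Let $T:=T_S\sqcup T_E$ consist of triples $(y,u,w)$, with $u,w$ orthonormal at $\iota y$, such that

- in $T_S$, we have $y\in S$ and $w$ is tangent to $S$;
- in $T_E$, we have $y\in E$.

Both parts are manifolds of dimension $3n-5$ immersed in $VM$. We give them the induced metric.

**3.6. Lemma.** *There is $c=c(n)$ such that $c^{-1}m(P)\le\operatorname{vol}T\le c\,m(P)$. The same holds over any Borel subset of $P$.*

**Proof.** The volume of $T_E$ is a constant times that of $E$. Take $(y,u,w)\in T_S$, let $\nu$ be a unit normal to $S$, and put $b:=\mathrm{II}(\cdot,w)$. Differentiating the equations of $T_S$ shows that $\xi\in\mathrm T_yS$ lifts to the tangent vector of $T_S$ with vertical part
$$(\nabla u,\nabla w)=b(\xi)\eta,\qquad\eta:=\big(-\langle u,\nu\rangle w,\ \nu\big).$$
We have $|\eta|\le\sqrt2$, and $(0,\nu)$ is orthogonal to the fibre of $T_S\to S$. So the component of $\eta$ orthogonal to the fibre has length $\lambda\in[1,\sqrt2]$. The volume element of $T_S$ is therefore $\sqrt{1+\lambda^2|b|^2}$ times the product of those of $S$ and of the fibre. Finally, the mean of $|\mathrm{II}(\cdot,w)|$ over unit vectors $w\in\mathrm T_yS$ is comparable to $|\mathrm{II}|$. ∎

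**3.7. Compact smooth polyhedra.** A compact smooth polyhedron $P\subset M$, as defined in [AGS, 3.1], has finitely many faces, each a compact piece of a smooth submanifold. For a face-pairing in the sense of [AGS, 3.5], every codimension 2 face lies in exactly two codimension 1 faces, and the pairings map faces onto faces.

Let $\iota$ be the inclusion, $\Sigma$ the union of the faces of codimension $\ge3$, and $E$ the rest of the codimension 2 faces. Near a point of $E$, the boundary consists of two smooth half-hypersurfaces, and these are sheets. So $P$ is a polyhedron in the sense of 3.1. Its mass is finite, since each face has finite volume and bounded second fundamental form. In the language of [AGS], condition 3.2 (2) says that every codimension 2 face belongs to a geometric cycle of total angle $2\pi$.

**3.8. Cusped polyhedra.** Let $M$ be real or complex hyperbolic space of real dimension $n$, in the projective ball model. A *cone* is the union of the geodesic rays from the points of a compact set to one ideal point. An embedded polyhedron $P\subset M$ is *cusped* if $S$ and $E$ are semialgebraic and $P$ lies in the union of a compact set and finitely many cones. Every finite-sided convex real hyperbolic polyhedron of finite volume is cusped.

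**3.9. Lemma.** *A cusped polyhedron has finite volume. Its mass is finite if $n\ge4$ or if it is compact.*

**Proof.** We first show that
$$m\big(P\cap B(z,\varepsilon)\big)\le C\varepsilon^{n-2}\qquad\text{for all }z\in M,\ \varepsilon\le1.$$
As $g$ runs over the projective isometries of $M$, the sets $gT\subset VM$ form a semialgebraic family. By homogeneity and Lemma 3.6, it suffices to bound, uniformly in $g$, the volume of the part of $gT$ over $B(0,\varepsilon)$.

Over $B(0,1)$, cover $VM$ by finitely many semialgebraic bi-Lipschitz charts, with $n$ base coordinates and $2n-3$ bounded fibre coordinates. In a chart, the volume of a $(3n-5)$-manifold is at most the sum of the volumes of its projections to the coordinate $(3n-5)$-planes, counted with multiplicity. The multiplicities are finite almost everywhere, and the finite fibres of a semialgebraic family have uniformly bounded cardinality [BCR]. Each coordinate plane involves at least $n-2$ base coordinates, and these are $O(\varepsilon)$. The estimate follows, and it settles the compact case.

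Scale the metric so that the curvature is $\le-1$. Asymptotic rays then converge at least at the rate $e^{-t}$. So, outside a compact set, a cone lies in $\bigcup_{t\ge0}B\big(c(t),C'e^{-t}\big)$ for some ray $c$. The part with $j\le t\le j+1$ is covered by $O(e^j)$ balls of radius $O(e^{-j})$. It contributes $O(e^{-(n-1)j})$ to the volume and $O(e^{-(n-3)j})$ to the mass. Summing over $j$ finishes the proof. ∎

**3.10. Examples.** These show the limits of Theorem 4.4 below.

(a) Pair the opposite sides of an ideal hyperbolic quadrilateral so that the commutator is hyperbolic. The copies miss an open subset of the plane [Thu1, Chapter 3]. Only the first term of the mass is infinite.

(b) Take the two ideal tetrahedra of the figure-eight knot complement, joined along a face, with a generic solution of the gluing equations near the complete one. The group is not discrete [Thu1, Chapter 4]. Only the last term of the mass is infinite.

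(c) Let $M=\mathbb S^{n-1}\times\mathbb R$, $n\ge3$. Let $f$ be a smooth function on $\mathbb S^{n-1}\setminus\{\pm o\}$ that equals $-\log d(\cdot,\{\pm o\})$ near $\pm o$. Put $P:=\{(y,z)\mid f(y)\le z\le f(y)+1\}$, and pair its two facets by $z\mapsto z+1$. At large height $z$, the area element is comparable to $e^{-(n-2)z}dz$ and $|\mathrm{II}|$ to $e^z$.

For $n\ge4$, the mass is finite, and the copies of $P$ miss the lines $\{\pm o\}\times\mathbb R$. For $n=3$, replace $P$ by its connected double cover. This gives a Poincaré polyhedron with $\iota$ two-to-one, for which only the middle term of the mass is infinite.

(d) Take a Euclidean simplex with a dihedral angle incommensurable with $\pi$. Pair each facet with itself by a reflection, and declare the whole $(n-2)$-skeleton to be $\Sigma$. The group is not discrete. So $\mathcal H^{n-2}(\iota\Sigma)<\infty$ would not suffice in 3.1.

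## 4. Main theorems

**4.1. Theorem.** *Let $P$ be a Poincaré polyhedron of finite mass over $M$, and let $\Gamma$ be an admissible groupoid. Then $\varphi:X\to M$ extends to a $\Gamma$-equivariant covering $\widehat\varphi:\widehat X\to M$, where $X$ is open in $\widehat X$ and $\widehat X\setminus X$ is thin and null.*

**Proof.** We give $X$ the pulled-back metric and identify tangent spaces by means of $d\varphi$. The domain $D_x\subset\mathrm T_xX$ of $\exp_x$ is open and star-shaped.

**4.2.1. The statement about discs.** Every point of $M$ has a relatively compact open neighbourhood $U$ and a radius $r>0$ with two properties. First, $\exp_z$ is defined and is an embedding on the ball of radius $2r$, for all $z$ in an open set $U'\supset\operatorname{Cl}U$. Second, $U\subset B(z,r)$ for all $z\in U$.

For a $2$-plane $\Pi\subset\mathrm T_xX$, put $\Pi_\rho:=\{v\in\Pi\mid|v|<\rho\}$. We will prove that
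$$\Pi_r\subset D_x\quad\text{for almost every pair }(x,\Pi)\text{ with }x\in\varphi^{-1}U.\tag{$*$}$$
There are countably many open tiles, and they fill $X$ up to a null set. So we fix $g_0\in\Gamma$ and consider only $x\in B:=\varphi^{-1}U\cap g_0[\mathring P]$. Let $\mathcal G$ be the Grassmann bundle of the pairs $(x,\Pi)$ with $x\in B$, with its natural metric. It has dimension $3n-4$.

**4.2.2. Reversing geodesics.** Let $(z,u_0,w_0)\in VM$ with $z\in U'$, and let $|\rho|<2r$. Put $c(t):=\exp_z(tu_0)$ and
$$\Phi(z,u_0,w_0,\rho):=\big(c(\rho),-\dot c(\rho),w,\rho\big),$$
where $w$ is the unit vector in the direction of $d_{\rho u_0}\exp_z(w_0)$. By Gauss's lemma, $\Phi$ takes values in $VM\times\mathbb R$. Following the geodesic backwards recovers $z$ and $u_0$, and then $w_0$, smoothly. Hence $\Phi$ is an open embedding.

Define a smooth map $p$ on its image by
$$p\,\Phi(z,u_0,w_0,\rho):=\big(z,\operatorname{span}(u_0,w_0)\big).$$
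Let $K$ be the compact set given by $z\in\operatorname{Cl}U$ and $0\le\rho\le r$. On $\Phi K$, we have $\|dp\|\le L$ for some $L$.

Now apply the same formulas in $X$, for $x\in B$, $0<\rho<r$, and $\rho u_0\in D_x$. We obtain an open embedding onto a set $\Omega\subset VX\times\mathbb R$, and a map $p:\Omega\to\mathcal G$. Locally these are copies of the maps in $M$, so again $\|dp\|\le L$.

**4.2.3. Almost every disc has finitely many critical vectors.** Call a nonzero $v\in\Pi_r\cap D_x$ *critical* for $(x,\Pi)$ if $\exp_xv=[g,y]$ and one of the following holds:

- $y\in E$;
- $y\in S$, and the image under $\exp_x$ of the circle $\{v'\in\Pi\mid|v'|=|v|\}$ is tangent at $[g,y]$ to the hypersurface of Lemma 3.4.

For $g\in\Gamma$, consider the isometric immersion
$$j_g:(y,u,w,\rho)\mapsto\big([g,y],gu,gw,\rho\big)\in VX\times\mathbb R.$$
It is defined on the part of $T\times(0,r)$ lying over the domain of $g$. Put $A_g:=j_g^{-1}\Omega$.

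The open sets $A_g\subset T\times(0,r)$ are pairwise disjoint. Indeed, let $(y,u,w,\rho)\in A_g$. Then the geodesic of $X$ starting at $[1,y]$ with velocity $u$ is defined at time $\rho$, and at that time it lies in the open tile labelled $g^{-1}g_0$. This determines $g$.

Let $v=\rho u_0$ be critical, and let $w_0\in\Pi$ be a unit vector orthogonal to $u_0$. The vector $w$ in $\Phi(x,u_0,w_0,\rho)$ is tangent to the image of the circle. So this point of $\Omega$ lies in some $j_gA_g$, and $p$ sends it to $(x,\Pi)$. Different critical vectors give different points.

Both $A_g$ and $\mathcal G$ have dimension $3n-4$. By the area formula [Fed, §3.2] and Lemma 3.6,
$$\int_{\mathcal G}\#\{\text{critical vectors}\}\le\sum_g\int_{A_g}|\operatorname{Jac}(p\,j_g)|\le L^{3n-4}\sum_g\operatorname{vol}A_g\le L^{3n-4}\,r\operatorname{vol}T<\infty.$$
Thus almost every $(x,\Pi)$ has finitely many critical vectors.

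**4.2.4. Almost every disc misses the copies of $\Sigma$.** Let $Z\subset M$ be the union of all $\Gamma$-translates of $\iota\Sigma$. Since $\Gamma$ is countable, $\mathcal H^{n-2}(Z)=0$. The fibres of $VM\times\mathbb R\to M$ have dimension $2n-2$. So the part of $\Phi K$ over $Z$ has zero $\mathcal H^{3n-4}$-measure, and so does its image under the smooth map $p$. Therefore $\exp_{\varphi x}\Pi_r$ misses $Z$ for almost every $(x,\Pi)\in\mathcal G$.

**4.2.5. Sweeping a disc.** Let $(x,\Pi)$ have the properties obtained in 4.2.3 and 4.2.4. Let $\rho_0>0$ be the largest number $\le r$ with $\Pi_{\rho_0}\subset D_x$. Suppose that $\rho_0<r$.

Choose $0<\rho_1<\rho_0$ so that no critical vector has length in $(\rho_1,\rho_0)$. For $\rho$ in this interval, let $C_\rho$ be the image under $\exp_x$ of the circle of radius $\rho$ in $\Pi$. This closed curve can leave an open tile only by crossing a hypersurface of Lemma 3.4 transversally. Hence, if it meets a tile, it meets the corresponding open tile.

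It follows that, for each $g$, the set of $\rho\in(\rho_1,\rho_0)$ with $C_\rho\cap g[P']\ne\varnothing$ is open. It is also closed, since tiles are closed. So all the curves $C_\rho$ meet the same tiles. By local finiteness, there are finitely many of these.

Take a unit vector $u\in\Pi$. There are a single $g$ and a sequence $t_l\uparrow\rho_0$ such that $\exp_x(t_lu)=[g,y_l]$. The points $\iota y_l=g^{-1}\exp_{\varphi x}(t_lu)$ converge in $M$. As $\iota$ is proper, we may assume that $y_l\to y\in P$. The point $g\iota y=\exp_{\varphi x}(\rho_0u)$ is not in $Z$, so $y\in P'$ and $[g,y_l]\to[g,y]$ in $X$.

Since $\varphi$ is a local isometry at $[g,y]$, the geodesic extends beyond time $\rho_0$. Thus $D_x$ contains the closure of $\Pi_{\rho_0}$. As $D_x$ is open, this contradicts the maximality of $\rho_0$. We have proved $(*)$.

**4.2.6. Conclusion.** By $(*)$ and Fubini's theorem, for almost every $x\in\varphi^{-1}U$, almost every plane in $\mathrm T_xX$ misses the set $\{v\mid|v|<r\}\setminus D_x$. By Lemma 2.2, this set is thin and null in the ball. Let $N_x$ be the intersection of $U$ with its image under $\exp_{\varphi x}$. The rule
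$$\sigma_x(\exp_{\varphi x}v):=\exp_xv,\qquad|v|<r,$$
defines a continuous section over $U\setminus N_x$ passing through $x$. Proposition 2.3 completes the proof. ∎

We equip $\widehat X$ with the pulled-back metric. Then $\Gamma$ acts on it by isometries.

**4.3. Lemma.** *In Theorem 4.1, suppose that $P$ is compact and that $x\mapsto[1,x]$ extends from $P'$ to a continuous map $\sigma:P\to\widehat X$. Then the sets $g\sigma P$, $g\in\Gamma$, form a locally finite cover of $\widehat X$.*

Here $g$ is applied to the part of $\sigma P$ lying over its domain.

**Proof.** Take $q\in\widehat X$ and $\varepsilon>0$ such that $B(q,2\varepsilon)$ has finite volume. Cover $P$ by finitely many nonempty open sets $Q$ with $\operatorname{diam}\sigma Q<\varepsilon$. For a fixed $Q$, the open sets $g\sigma(Q\cap\mathring P)$ are disjoint and have the same positive volume. Such a set lies in $B(q,2\varepsilon)$ whenever $g\sigma Q$ meets $B(q,\varepsilon)$. So this happens for only finitely many $g$.

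The union of the compact sets $g\sigma P$ is therefore closed. It contains the dense set $X$, so it is all of $\widehat X$. ∎

**4.4. Theorem.** *Let $M$ be a connected, simply connected Riemannian manifold of dimension $\ge2$. Let $P$ be a Poincaré polyhedron of finite mass over $M$, with $\mathring P$ nonempty and connected. Let $G$ be the group generated by the face-pairing isometries. Then:*

1. *$G$ is discrete and is presented by the generators and relations in 3.3.*
2. *The map $\iota$ is injective on $\mathring P$. The sets $g\iota\mathring P$, $g\in G$, are pairwise disjoint and fill $M$ up to a null set.*
3. *For $x,y\in P'$ and $g\in G$, we have $g\iota x=\iota y$ only if $[g,x]=[1,y]$.*
4. *If $P$ is compact, the sets $g\iota P$ form a locally finite cover of $M$. In particular, $G$ is cocompact.*

**Proof.** Let $\Gamma$ be the abstract group presented in 3.3. Each tile is connected, the tiles labelled $g$ and $g\gamma_s^{-1}$ intersect, and the $\gamma_s$ generate $\Gamma$. So $X$ and $\widehat X$ are connected. As $M$ is simply connected, the covering $\widehat\varphi$ is a homeomorphism. Hence $\varphi$ is injective, and its image has null complement.

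In particular, the nonempty open sets $g\iota\mathring P$ are disjoint for distinct $g\in\Gamma$. So $\Gamma\to G$ is an isomorphism and $G$ is discrete. This gives 1–3. For 4, apply Lemma 4.3 with $\sigma=\widehat\varphi^{-1}\iota$. ∎

**4.5. Corollary.** *Let $M$ be real or complex hyperbolic space of real dimension $\ge4$, and let $P\subset M$ be a cusped Poincaré polyhedron with $\mathring P$ nonempty and connected. Then the face-pairing isometries generate a lattice of covolume $\operatorname{vol}P$, presented as in 3.3.*

**Proof.** Combine Lemma 3.9 and Theorem 4.4. ∎

By Example 3.10 (b), the bound on the dimension cannot be lowered.

**4.6. The tessellation condition.** We recall the conclusion of the theorems of [AGS]. Let $P\subset M$ be a compact smooth polyhedron with face-pairing, and put $P_i:=P\cap M_i$. Let $J$ be the quotient of $G*P$ by the identifications $(g,x)\sim(gI_s^{-1},I_sx)$. Now $x$ runs over the whole closed face $s$, including the points of $\Sigma$.

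The *tessellation condition* [AGS, 2.1] requires the class $\{(g_k,x_k)\}_k$ of each $(1,x)$ to be finite, and makes two further demands.

(1) For all small $\delta$, the set $\bigcup_k\{g_k\}\times\big(P\cap B(x_k,\delta)\big)$ is saturated, and its image $W_{x,\delta}\subset J$ is mapped onto $B(x,\delta)$.

(2) For suitable radii $f(x)>0$, the set $\bigcup_{x\in P_i}W_{x,f(x)}$ is mapped bijectively onto an open set containing a metric neighbourhood of $P_i$.

The polyhedron is *connected near codimension $3$* if $B(v,\delta)\cap P'$ is connected for every $v\in\Sigma$ and all sufficiently small $\delta$.

**4.7. Theorem.** *Let $P\subset M$ be a compact smooth polyhedron with face-pairing, of any dimension $n\ge2$. Suppose that the pairings send interior into exterior and that every codimension $2$ face belongs to a geometric cycle of total angle $2\pi$. Assume one of the following:*

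(a) *$P$ is connected near codimension $3$;*

(b) *each $M_i$ is simply connected and each $\mathring P\cap M_i$ is connected.*

*Then the tessellation condition holds.*

By [AGS, Example 3.16], one cannot drop both (a) and (b).

**Proof.** By 3.7, Theorem 4.1 applies with $\Gamma=G$. We will identify $J$ with $\widehat X$.

**4.8.1. Extension over $\Sigma$.** We claim that $x\mapsto[1,x]$ extends to a continuous section $\sigma:P\to\widehat X$ of $\widehat\varphi$.

In case (a), take $v\in\Sigma$ and a small evenly covered ball $B(v,\delta)$. The connected set $B(v,\delta)\cap P'$ is sent into one sheet of the covering. The inverse of $\widehat\varphi$ on that sheet gives the extension near $v$. These local extensions agree because $P'$ is dense.

In case (b), if $P_i\ne\varnothing$, then the part of $X$ over $M_i$ is connected, as in the proof of Theorem 4.4. So $\widehat\varphi$ is a homeomorphism over $M_i$, and we use its inverse.

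Put $\psi(g,x):=g\sigma x$ for $(g,x)\in G*P$. By Lemma 4.3, $\psi$ is onto $\widehat X$ and has finite fibres. It is constant on the classes of $\sim$, by continuity, since $s\setminus\Sigma$ is dense in each face $s$.

**4.8.2. Every fibre of $\psi$ is one class.** Let $\psi^{-1}q=\{(g_k,x_k)\}_k$. The labels $g_k$ are distinct, since $\sigma$ is injective. For all small $\delta$, the ball $\widehat B:=B(q,\delta)$ has the following properties.

- It is mapped homeomorphically onto $B(\widehat\varphi q,\delta)$.
- We have $\psi^{-1}\widehat B=\bigcup_k\{g_k\}\times\big(P\cap B(x_k,\delta)\big)$.
- Every codimension 1 face meeting $B(x_k,\delta)$ contains $x_k$.

The second property follows from Lemma 4.3 and the continuity of $\sigma$. The third holds because there are finitely many faces and they are closed.

The set $N:=\widehat B\cap\psi(G*\Sigma)$ is closed in $\widehat B$ and has zero $\mathcal H^{n-2}$-measure. So it is thin, and $\widehat B\setminus N$ is connected. The finitely many sets $F_k:=(\widehat B\setminus N)\cap g_k\sigma P$ are nonempty, relatively closed, and cover $\widehat B\setminus N$. It therefore suffices to show that $(g_k,x_k)\sim(g_l,x_l)$ whenever $F_k\cap F_l\ne\varnothing$.

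A common point has the form $[g_k,y]=[g_l,y']$ with $y,y'\in P'$. The two pairs are joined by a chain of elementary identifications, all lying in $\psi^{-1}\widehat B$. Consider a step of this chain, from the label $g_j$ to the label $g_jI_s^{-1}$. The face $s$ meets $B(x_j,\delta)$, so it contains $x_j$. Hence $(g_j,x_j)\sim(g_jI_s^{-1},I_sx_j)$, and the latter pair is the element of $\psi^{-1}q$ with the new label. Following the chain gives $(g_k,x_k)\sim(g_l,x_l)$.

**4.8.3. Conclusion.** The map $\psi$ induces a bijection $J\to\widehat X$ over $M$, and the classes are finite. For $q=\sigma x$, the first two properties in 4.8.2 identify $W_{x,\delta}$ with $B(\sigma x,\delta)$ and give 4.6 (1).

The local homeomorphism $\widehat\varphi$ is injective on the compact set $\sigma P_i$, hence on a neighbourhood of it. Choose each $f(x)$ so small that $W_{x,f(x)}$ lies in this neighbourhood. The union of these balls is mapped bijectively onto an open set containing the compact set $P_i$. This gives 4.6 (2). ∎
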